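# Many-Particle Scattering Theoretical Description of Steady Currents at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

> We express the steady current through an interacting quantum scatterer by the amplitudes for scattering finitely many particles in the vacuum. The scatterer has finitely many states and is coupled with arbitrary strength to fermionic leads with linear dispersion. The reservoirs may have non-Fermi distributions. We prove that the expansion in the number of colliding particles converges at low density, and that it can be summed to the exact current at the physical density. Its first term is the Landauer formula with inelastic scattering.

**⟨ 1. Introduction ⟩** Landauer's formula [1] expresses a current by one-particle scattering amplitudes. For non-interacting fermions it is a theorem [2]. Taniguchi [3] extended it to a scatterer with internal states, to non-Fermi reservoirs and to general conserved quantities. His formula, Eq. (15) of Ref. [3], concerns one transport particle, and the distribution of the scatterer is an input. The extension to many particles obeying the Pauli principle is only indicated there.

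For many interacting particles the Meir–Wingreen formula [4] is exact, but it contains the Green functions of the unknown steady state. Formulas built from many-particle scattering states exist for the interacting resonant level model [5,6] and for the Kondo model [7]. In Ref. [7] each order of a series for the current is shown to have a long-time limit. Ref. [8] uses a two-particle approximation, expected there to hold at low density. We know of no proof that such series can be summed to the true current. The rigorous steady-state constructions of Refs. [9,10] need a weak interaction or a weak contact. Dümcke [11] treats strong scattering, but only in the limit of zero density.

In this Letter we prove a many-particle Landauer formula without integrability, weak coupling or small bias. It includes the Pauli principle exactly, and it determines the state of the scatterer from the dynamics. When there is only one bound state, it reads

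$$J=\lim_{\delta\downarrow0}\sum_{n\ge1}\frac{1}{(\delta n)!}\int\frac{dE}{2\pi}\;{\rm tr}_E\Big\{f^{\otimes n}\,(S^*GS-G)^{[n]}(E)\Big\}.\tag{1}$$

Here $S$ is the vacuum scattering operator, $G$ is the transported quantity and $f$ is the distribution of the reservoirs. The symbol $[n]$ denotes the $n$-body part, and the factorial is Euler's. Eq. (1) is a nonequilibrium counterpart of the Dashen–Ma–Bernstein formula [12].

**⟨ 2. Set-up ⟩** We put $\hbar$ and the velocity equal to one. As in Refs. [5–7], each of the $N$ channels is unfolded into a line, with $x<0$ incoming and $x>0$ outgoing. The one-particle space is $\mathfrak h=L^2(\mathbb R;\mathbb C^N)$ and the energy is $h=-i\,d/dx$. We write $\xi_t=e^{ith}\xi=\xi(\cdot+t)$ for vectors and $F_t=e^{ith}Fe^{-ith}$ for operators.

The scatterer has a finite-dimensional space $\mathcal K$ and a particle number $N_S$ with values in the non-negative integers. The total space is $\mathcal H=\mathcal K\otimes\Gamma(\mathfrak h)$, where $\Gamma(\mathfrak h)$ is the fermionic Fock space, with annihilation operators $a_0(\xi)$. We put $a(\xi)=(-1)^{N_S}\otimes a_0(\xi)$.

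A *polynomial* is a polynomial in operators $a(\xi),a^*(\xi)$ with compactly supported $\xi$ and coefficients in $B(\mathcal K)$. It is *neutral* if it commutes with $\mathcal N=N_S+d\Gamma(1)$. The norm closure of the polynomials is $\mathfrak A$. We consider

$$H=d\Gamma(h)+V,\qquad \tau^t(A)=e^{itH}Ae^{-itH},$$

under the following conditions.

(A) $V$ is a self-adjoint neutral polynomial in the fields of finitely many functions $\varphi_i$ supported in $I_0=[-\ell/2,\ell/2]$. It includes the Hamiltonian of the scatterer, and its size is arbitrary.

(B) The distribution is $f={\rm diag}\,f_j(h)$, with $0<f_j<1$ on the real axis. Each $f_j$ is bounded and holomorphic in a strip $|{\rm Im}\,\varepsilon|<2\gamma$. Fermi distributions with any positive temperatures and any chemical potentials are allowed.

(C) The transported quantity is $G=d\Gamma(g)$. Here $g={\rm diag}\,g_j(h)$ is bounded and self-adjoint, and its convolution kernel is supported in $I_0$. The charge or spin of one lead is an example. Energy and heat are treated in Sec. 6.

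The current into the leads is the neutral polynomial $\Phi=i[H,G]=i[V,G]$, which is supported in $[-\ell,\ell]$.

The commutator $[V,a(\xi)]$ is a sum of fixed bounded operators multiplied by the numbers $\langle\xi,\varphi_i\rangle$. Duhamel's formula gives

$$\tau^t(a(\xi))=a(\xi_t)+i\int_0^t\tau^{t-u}\big([V,a(\xi_u)]\big)\,du.\tag{2}$$

**Lemma 1.** *The eigenvectors of $H$ span a finite-dimensional space $\mathcal B$ and contain no lead particle outside $I_0$. The wave operators*

$$\Omega_\pm(\xi_1\wedge\dots\wedge\xi_n\otimes\alpha)=\lim_{t\to\pm\infty}e^{itH}a^*(\xi_{1,-t})\cdots a^*(\xi_{n,-t})\,e^{-itH}\alpha$$

*are unitary from $\Gamma(\mathfrak h)\otimes\mathcal B$ onto $\mathcal H$.*

The proof is in note [13]. The bound states $\alpha\in\mathcal B$ are the dressed internal states of the scatterer. We put $S=\Omega_+^*\Omega_-$.

Let $\mathcal D$ be the space of operators on $\mathcal B$ that commute with $H$ and $\mathcal N$. We denote by $A_b$ the compression of $A$ to $\mathcal B$, and by $\bar A$ the time average of $\tau^t(A_b)$. The polynomials supported in $I_0$ act irreducibly on $\mathcal K\otimes\Gamma(L^2(I_0))$. Hence every element of $\mathcal D$ equals $\bar A$ for a neutral polynomial $A$ supported in $I_0$.

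For compactly supported $\xi_k$ the limits in Lemma 1 are reached at finite $t$. By density, an even polynomial $A$ therefore satisfies

$$\Omega_\pm^*\tau^t(A)\Omega_\pm-1\otimes\tau^t(A_b)\to0,\qquad \Omega_\pm^*\tau^t(G)\Omega_\pm-G\otimes1-1\otimes\tau^t(G_b)\to0\tag{3}$$

as $t\to\pm\infty$, weakly in each sector of $\mathcal N$. For odd $A$ the factor $1$ is replaced by the parity operator.

Let $\omega_F$ be the quasi-free state with $\omega_F(a^*(\xi)a(\eta))=\langle\eta,F\xi\rangle$. Initially the region $x<-\ell$ is in the state $\omega_{zf}$, and the rest of the system is independently in a density matrix $\sigma\in\mathcal D$. The factor $z\in(0,1]$ dilutes the incident particles, and $z=1$ is the physical value. The steady current is

$$J(z)=\lim_{t\to\infty}\frac1t\int_0^t\langle\Phi\rangle_u\,du.\tag{4}$$

**⟨ 3. Many-Particle Current of a Conserved Quantity ⟩** Let $Y=\bigoplus_mY_m$ be a number-conserving operator on $\Gamma(\mathfrak h)$, and let $\mathcal A_n$ be the antisymmetrizing projection. The $n$-body part of $Y$ is

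$$Y^{[n]}=\sum_{m=0}^n(-1)^{n-m}\binom nm\mathcal A_n(Y_m\otimes1)\mathcal A_n .$$

By binomial inversion, these are the kernels of the normal-ordered expansion of $Y$. If $0\le F\le1$ is of trace class and $\|Y_m\|\le C(1+m)$, then

$$\omega_{zF}(Y)=\sum_nz^n\,{\rm tr}\{F^{\otimes n}Y^{[n]}\}.\tag{5}$$

The $n$-th trace is bounded by $C(1+n)(2\,{\rm tr}F)^n/n!$.

We now send in a pulse of length $T$. Let $\chi_T$ be the indicator of $[-\ell-T,-\ell]$. Put $F^{T,\Lambda}=\chi_Tf\,1_{|h|<\Lambda}\chi_T$, which is of trace class, and write $Y_\sigma={\rm tr}_{\mathcal B}(\sigma Y)$. We define $P_{T,n}:\mathcal D\to\mathcal D$ and $Q_{T,n}:\mathcal D\to\mathbb C$ by

$$\begin{aligned}{\rm tr}(A\,P_{T,n}\sigma)&=\lim_{\Lambda\to\infty}{\rm tr}\big\{(F^{T,\Lambda})^{\otimes n}(S^*AS)_\sigma^{[n]}\big\},\qquad A\in\mathcal D,\\ Q_{T,n}\sigma&=\lim_{\Lambda\to\infty}{\rm tr}\big\{(F^{T,\Lambda})^{\otimes n}(S^*GS-G)_\sigma^{[n]}\big\}.\end{aligned}\tag{6}$$

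They describe the change of the internal state and the transfer of $G$. They contain only amplitudes with at most $n$ incident particles.

Successive independent collisions can make (6) grow like $T^n$. We subtract them following Zwanzig [14]. For $s>0$ we put $P_n(s)=\int_0^\infty e^{-sT}P_{T,n}\,dT$ and $Q_n(s)=s\int_0^\infty e^{-sT}Q_{T,n}\,dT$. The irreducible $n$-body rates are defined recursively by

$$W_n=s^2P_n-s\sum_{k=1}^{n-1}W_kP_{n-k},\qquad j_n=sQ_n-s\sum_{k=1}^{n-1}j_kP_{n-k}.\tag{7}$$

**Theorem 1.** *Under (A)–(C), the limits and integrals above exist, and the following statements hold.*

*(i) The series $W(s,z)=\sum_{n\ge1}z^nW_n(s)$ and $j(s,z)=\sum_{n\ge1}z^nj_n(s)$ define holomorphic functions near $(s,z)=(0,0)$. In particular, $\|W_n(0)\|+\|j_n(0)\|\le C^n$. For small $z>0$,*

$$J(z)=j(0,z)\,\sigma_*(z),\qquad \sigma_*(z)=\lim_{s\downarrow0}s\,\big(s-W(s,z)\big)^{-1}\sigma ,\tag{8}$$

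*and $\sigma_*(z)$ is a density matrix with $W(0,z)\sigma_*(z)=0$.*

*(ii) $J$ extends holomorphically to a neighbourhood of $[0,1]$. Its Taylor coefficients $J_n$ at $0$, which are fixed by (8), give the current for every $0<z\le1$:*

$$J(z)=\lim_{\delta\downarrow0}\sum_{n\ge1}\frac{J_nz^n}{(\delta n)!}.\tag{9}$$

*(iii) Suppose that $W_1(0)$ has a one-dimensional kernel. Then $J$ is independent of $\sigma$, and*

$$J_n=\sum_{k=1}^nj_k(0)\,\sigma_{n-k}.\tag{10}$$

*Here the $\sigma_m$ are the unique solutions of $\sum_{k=1}^{m+1}W_k(0)\sigma_{m+1-k}=0$ with ${\rm tr}\,\sigma_m=\delta_{m0}$. Thus $J_n$ involves at most $n$ incident particles.*

**⟨ 4. Derivation of the Current Formula ⟩** We represent the dynamics by a semigroup that depends analytically on $z$ (Step 1). We then control its spectrum at every density (Steps 2 and 3), and connect it with $S$ (Steps 4–6).

*Step 1: An auxiliary space.* This is a form of the complex translation of Ref. [10], and it is related to the hierarchical equations of motion [15]. Put

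$$\mathfrak k=L^2\big((-\infty,\ell],e^{2\gamma x}dx;\mathbb C^{2N}\big),\qquad\mathcal F=B(\mathcal K)\otimes\Gamma(\mathfrak k).$$

We give $B(\mathcal K)$ the Hilbert–Schmidt norm and denote the number operator of $\Gamma(\mathfrak k)$ by $\hat n$. On $\mathfrak k$, the translation $u_t\xi=\xi_t$ with $t\ge0$ is $e^{-\gamma t}$ times an isometry.

Let $\psi(\xi\oplus\eta)=a_0^*(\xi)+a_0(\bar\eta)$, and let $v_i$ run through the vectors $\varphi_i\oplus0$ and $0\oplus\bar\varphi_i$. Wick ordering with respect to $\omega_F$ defines

$$w_F(Q\otimes\xi_1\wedge\dots\wedge\xi_n)=Q\otimes{:}\psi(\xi_1)\cdots\psi(\xi_n){:}_F .$$

This identifies a dense subspace $\mathcal F_{\rm pol}$ with the polynomials supported in $x\le\ell$. Only the compression of $F$ to $x\le\ell$ matters.

By Wick's theorem, left and right multiplication by $\psi(v_i)$ become

$$c^*(v_i)+c(\lambda_i)\qquad\text{and}\qquad\big(c^*(v_i)-c(\lambda_i')\big)(-1)^{\hat n},$$

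where $\lambda_i(\xi)=\omega_F(\psi(v_i)\psi(\xi))$ and $\lambda'_i(\xi)=\omega_F(\psi(\xi)\psi(v_i))$. Here $c^*(v)$ is exterior multiplication and $c(\lambda)$ is contraction. Their norms are $\|v\|$ and $\|\lambda\|$.

The functionals $\lambda_i,\lambda_i'$ pair $\xi$ with $\varphi_i$, $F\varphi_i$ or their conjugates. By (B) and the Paley–Wiener theorem, $f$ maps $L^2(I)$ continuously into $e^{-\gamma|x|}L^2$ for every bounded interval $I$. So for every $F$ used below, the functionals belonging to $F_t$ are bounded on $\mathfrak k$ and continuous in $t$. Hence $i[V,\cdot\,]$ becomes a bounded operator $B[F_t]$ on $\mathcal F$. It changes $\hat n$ by at most the degree of $V$.

Let $\mathcal U_F(t)$ be the Dyson series with free evolution $\Gamma(u_t)$ and perturbation $B[F_t]$. The free dynamics maps $w_FX$ to $w_{F_t}\Gamma(u_t)X$. Comparing term by term with the Dyson series of $\tau^t$, we obtain

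$$\omega\big(\tau^t(w_FX)\big)=\nu\,\mathcal U_F(t)X,\qquad X\in\mathcal F_{\rm pol},\tag{11}$$

whenever $\omega\in\mathfrak A^*$ and $\nu\in\mathcal F^*$ satisfy $\omega\circ w_{F_t}=\nu$. For $F=zf$ we get a semigroup $U_z(t)=e^{tL(z)}$. The difference $L(z)-L(0)$ is bounded and polynomial in $z$, and $L(z)\mathbf 1=0$ for the unit $\mathbf 1$.

We need three properties.

(a) The operator $e^{\gamma t\hat n}\mathcal U_F(t)$ is bounded. To see this, move $e^{\gamma t\hat n}$ through a Dyson term. The free factors become isometries, and $B[F_u]$ becomes $e^{\gamma u\hat n}B[F_u]e^{-\gamma u\hat n}$, which is bounded uniformly for $u\le t$. The same series shows that this operator is norm continuous under bounded pointwise convergence of the functionals. It is also entire in $z$ when $F$ is replaced by $zF$.

(b) Let $k$ be a real operator, bounded on $\mathfrak k$, that preserves the region $x<-\ell$ and is the identity on $x\ge-\ell$. If $F=k^*F'k$, then

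$$\Gamma(k_t)\,\mathcal U_F(t)=\mathcal U_{F'}(t)\,\Gamma(k).\tag{12}$$

Indeed, $k_uv_i=v_i$, and the functionals of $F_u$ are those of $F_u'$ composed with $k_u$. So (12) holds term by term. It holds on the whole domain of $\|k\|^{\hat n}$, because the series converges in the corresponding graph norm.

(c) For $\lambda\in\mathfrak k^*$, let $\partial_\lambda$ be $c(\lambda)$ followed by left multiplication with $(-1)^{N_S}$. If $\lambda$ has compact support, $w_F$ turns $\partial_\lambda$ into the graded commutator with a field $a^*(\xi)+a(\eta)$. This is a bounded map on $\mathfrak A$.

Since $V$ is even, $[\partial_\lambda,B[zf]]=\sum_i\lambda(v_i)B_i$. Each $B_i$ is bounded and represents the graded commutator with a fixed polynomial in the fields of $V$. By continuity this holds for all $\lambda$. Therefore

$$\partial_\lambda U_z(t)=U_z(t)\,\partial_{\lambda\circ u_t}+\sum_i\int_0^t\lambda(u_{t-r}v_i)\,U_z(t-r)B_iU_z(r)\,dr.\tag{13}$$

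We call $\nu X={\rm tr}\,\rho\,(\partial_{\lambda_1}\cdots\partial_{\lambda_p}X)_{\hat n=0}$ a *test functional* when $\rho\in B(\mathcal K)$ and the $\lambda$'s have compact support. The test functionals separate the points of $\mathcal F$. Eq. (11) applies to them, with $\omega=({\rm tr}\,\rho\,\cdot\otimes\,\omega_{F_t})\circ\partial_{\lambda_1}\cdots\partial_{\lambda_p}$.

*Step 2: The spectrum near the imaginary axis.* We show that for each $z\in[0,1]$ there is $c>0$ with

$$U_z(t)=\Pi_z+\sum_{\theta\ne0}e^{i\theta t}\,\Pi_{z,\theta}+O(e^{-ct}).\tag{14}$$

The sum is finite, the $\theta$ are real, and the spectral projections have finite rank. The estimate we use is of the type in Ref. [16].

Let $(e_k)$ be an orthonormal basis of $\mathfrak k$, and put $\partial_k=\partial_{\langle e_k,\cdot\rangle}$. Let $R_m$ be the finite-rank projection onto $B(\mathcal K)\otimes\Gamma({\rm span}\{e_1,\dots,e_m\})$. Then

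$$1-R_m\le\sum_{k>m}\partial_k^*\partial_k,\qquad \sum_k\|\partial_{\langle e_k,u_t\cdot\rangle}X\|^2=e^{-2\gamma t}\|\hat n^{1/2}X\|^2 .$$

Eq. (13) and Minkowski's inequality give

$$\|(1-R_m)U_z(t)X\|\le e^{-\gamma t}\|U_z(t)\|\,\|\hat n^{1/2}X\|+\delta_m(t)\|X\|,$$

where $\delta_m(t)\to0$ as $m\to\infty$, by dominated convergence. By (a), $\hat n^{1/2}U_z(1)$ is bounded. Hence the essential norm of $U_z(t+1)$ is at most $Ce^{-\gamma t}\|U_z(t)\|$.

The growth bound $\kappa_0$ and the essential growth bound thus satisfy $\kappa_{\rm ess}\le\kappa_0-\gamma$. By the theorems quoted in [17], $(s-L(z))^{-1}$ is meromorphic for ${\rm Re}\,s>\kappa_{\rm ess}$ and has a pole with real part $\kappa_0$.

For a test functional $\nu$ and $X\in\mathcal F_{\rm pol}$, Eq. (11) shows that $\nu U_z(t)X$ is bounded in $t$. So $|\nu(s-L(z))^{-1}X|\le C/{\rm Re}\,s$ for ${\rm Re}\,s>\max(0,\kappa_{\rm ess})$. These $X$ are dense and these $\nu$ separate points, so this half-plane contains no pole. Since $L(z)\mathbf 1=0$, we get $\kappa_0=0$. The same bound shows that the poles on the imaginary axis are simple. Now [17] gives (14).

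*Step 3: $\Pi_z$ is real analytic on $(0,1]$.* We must exclude a jump of its rank. The idea is that a finite change of the incident state in the far future cannot alter a long-time average.

Fix $z\in(0,1]$, $z'\in(e^{-4\gamma\ell}z,z)$ and $T\ge2\ell$. For a real orthogonal projection $p$ with range in $L^2([\ell,\ell+T])$, put

$$m=\sqrt z-(\sqrt z-\sqrt{z'})\,p,\qquad F=mfm,\qquad \mathcal W_p=\Gamma(k)\,\mathcal U_F(T+2\ell),$$

where $k=m_{T+2\ell}/\sqrt z$. The norm of $k$ on $\mathfrak k$ is at most $e^{\gamma T}$, so $\mathcal W_p$ is bounded by (a).

First let $p$ have finite rank. Take a test functional $\nu$ and $X\in\mathcal F_{\rm pol}$, and put

$$Y_t={\rm tr}_{\mathcal K}\,\rho\,\partial_{\lambda_1}\cdots\partial_{\lambda_q}\tau^t(w_{zf}X),$$

with the $\rho$ and $\lambda$'s of $\nu$. If $t_2$ is large, then $\nu\,\Gamma(k_{t_2})=\nu$. Eqs. (11) and (12) then give, for all $t_1\ge0$,

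$$\nu\,U_z(t_2)\,\mathcal W_p\,U_z(t_1)X=\omega_{F_{t'}}(Y_{t_1+t'}),\qquad t'=t_2+T+2\ell .$$

Let $Y_\infty$ be a weak-* limit point of the time averages of $Y_t$ in the von Neumann algebra of $\omega_{zf}$. Since $F-zf$ has finite rank, $\omega_{F_{t'}}$ is normal on that algebra, and $\omega_{F_{t'}}(Y_\infty)\to\omega_{zf}(Y_\infty)$ as $t'\to\infty$ [18].

Averaging over $t_1$ gives $\nu U_z(t_2)\mathcal W_p\Pi_zX=\omega_{F_{t'}}(Y_\infty)$. Also $\omega_{zf}(Y_\infty)=\nu\Pi_zX$. Averaging over $t_2$ therefore gives

$$\Pi_z\mathcal W_p\Pi_z=\Pi_z.\tag{15}$$

Now let $p$ increase strongly to the indicator of $[\ell,\ell+T]$. By (a), $\mathcal W_p$ converges strongly, so (15) holds for this indicator too.

For the indicator, let $k'$ be multiplication by $\sqrt{z/z'}$ on $x<-\ell$ and by $1$ elsewhere. Then $F_{2\ell}=k'F'k'$, where $F'$ agrees with $z'f$ on $x<T-\ell$. Moreover $k=k'^{-1}k'_T$. By (12),

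$$\mathcal W_p=C_2\,U_{z'}(T-2\ell)\,C_1,\qquad C_1=\Gamma(k')\,\mathcal U_F(2\ell),\qquad C_2=\Gamma(k'^{-1})\,\mathcal U_{F'_{T-2\ell}}(2\ell).$$

Neither $C_1$ nor $C_2$ depends on $T$. Both are bounded, by (a) and $\sqrt{z/z'}<e^{2\gamma\ell}$. Averaging (15) over $T$ gives $\Pi_z=\Pi_zC_2\Pi_{z'}C_1\Pi_z$. Thus ${\rm rank}\,\Pi_{z'}\ge{\rm rank}\,\Pi_z$.

Let $\tilde\Pi(\zeta)$ be the Riesz projection of $L(\zeta)$ for a small circle around $0$. Near $\zeta=z$ it is holomorphic and has the rank of $\Pi_z$. Its range contains $\ker L(\zeta)$. The rank inequality forces $L(z')\tilde\Pi(z')=0$ for $z'$ slightly below $z$, and hence for all nearby $\zeta$. So $\Pi_\zeta=\tilde\Pi(\zeta)$ for all nearby $\zeta\in(0,1]$, as claimed.

*Step 4: Pulses.* Put $\nu_\sigma X={\rm tr}(\sigma\,w_0X)$. We check that this functional is bounded on $\mathcal F$. Let $a_K$ run through the ordered products of annihilators of an orthonormal basis of $L^2(I_0)$. For bound states $\alpha,\alpha'$,

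$$|\langle a_K\alpha,Qa_{K'}\alpha'\rangle|\le\|Q\|\,\|a_K\alpha\|\,\|a_{K'}\alpha'\|,\qquad\sum_K\|a_K\alpha\|^2\le\langle\alpha,2^{\mathcal N}\alpha\rangle .$$

Only bounded $|K|$ contribute, and the weight $e^{2\gamma x}$ is bounded above and below on $I_0$. This proves boundedness. Also $\nu_\sigma\Gamma(k)=\nu_\sigma$ for $k$ as in (b).

Suppose that the initial state is the product of $\sigma$ and a quasi-free state in $x<-\ell$. Wick products then factorize between the two regions, so (11) holds with $\nu=\nu_\sigma$. For the initial state of Sec. 2 and $t\ge2\ell$, this gives

$$\langle\Phi\rangle_t=\nu_\sigma(z)\,U_z(t-2\ell)\,X_\Phi(z),\qquad J(z)=\nu_\sigma(z)\,\Pi_z\,X_\Phi(z).\tag{16}$$

Here $X_\Phi(z)=w_{zf}^{-1}\Phi$, and $\nu_\sigma(z)=\nu_\sigma\,\mathcal U_F(2\ell)$ with $F=z\,1_{x<\ell}\,f\,1_{x<\ell}$. Both are entire in $z$. So the limit (4) exists, and it is real analytic on $(0,1]$ by Step 3.

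Next take the pulse $zF^{T,\Lambda}$ as the incident state, and write $\langle\cdot\rangle_t^T$ for expectations. Let $P_T(z)$ and $Q_T(z)$ be the power series with the coefficients (6), at first with finite $\Lambda$. Denote the long-time average by $\mathsf M_t$. Eqs. (3) and (5) give, for neutral $A$ supported in $I_0$,

$$\begin{aligned}{\rm tr}\,(\bar A\,P_T\sigma)&=\mathsf M_t\langle A\rangle^T_t,\\ Q_T\sigma+{\rm tr}\,\bar G(P_T\sigma-\sigma)&=\mathsf M_t\int_0^t\langle\Phi\rangle^T_u\,du.\end{aligned}\tag{17}$$

The sum over particle numbers is dominated, because the mean particle number is finite.

At $z=0$ a test functional is a finite sum of matrix elements in $\mathcal H$. So (3) shows, for every neutral polynomial $A$ supported in $x\le\ell$, that

$$\bar A=0\quad\Longrightarrow\quad\Pi_0\,w_0^{-1}A=0.\tag{18}$$

In particular $\Pi_0w_0^{-1}\Phi=0$, since $\Phi=i[H,G]$ has $\bar\Phi=0$. By (14), $\int_0^tU_0(u)w_0^{-1}\Phi\,du$ then has a time average in $\mathcal F$.

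After the time $T+2\ell$ the pulse has passed, and the remaining factor in (11) is $U_0$. Hence the right sides of (17) are built from propagators over times at most $T+2\ell$. By (a) they converge as $\Lambda\to\infty$, locally uniformly in $z\in\mathbb C$. So the limits (6) exist, $P_T$ and $Q_T$ are entire, and (17) holds for the pulse $z\chi_Tf\chi_T$. From now on we use this pulse.

For $t\le T$, Eq. (12) gives $\langle\Phi\rangle_t^T=\langle\Phi\rangle_t$. Now let $T\ge2\ell$ and $t=T+r$ with $r\ge0$. The first $r$ units of propagation in (11) see only the rear edge of the pulse, so they do not depend on $T$. We then remove this edge by (12), with $k=1_{x\ge-\ell}$. For $A$ supported in $[-\ell,\ell]$ we obtain

$$\langle A\rangle_{T+r}^T=\nu_\sigma(z)\,U_z(T-2\ell)\,X_A(r,z).$$

The vector $X_A(r,z)$ is entire in $z$ and independent of $T$. For $r\ge2\ell$ it is a fixed entire operator applied to $U_0(r-2\ell)w_0^{-1}A$. So for $T\ge2\ell$, Eq. (17) becomes

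$$\begin{aligned}{\rm tr}\,(\bar A\,P_T\sigma)&=\nu_\sigma(z)U_z(T-2\ell)X'_A(z),\\ Q_T\sigma+{\rm tr}\,\bar G(P_T\sigma-\sigma)&=\int_0^T\langle\Phi\rangle_t\,dt+\nu_\sigma(z)U_z(T-2\ell)X''(z),\end{aligned}\tag{19}$$

with entire vectors $X_A'$ and $X''$.

*Step 5: Cancellation of the singularities at $s=0$.* Put $\hat P=\int_0^\infty e^{-sT}P_T\,dT$ and $\hat Q=s\int_0^\infty e^{-sT}Q_T\,dT$. Since $U_0$ is bounded, $\|U_z(t)\|\le Ce^{C|z|t}$ for $|z|\le1$. So for $s>0$ these transforms exist for small $|z|$, and their Taylor coefficients are $P_n(s)$ and $Q_n(s)$. At $z=0$ we have $\hat P=1/s$ and $\hat Q=0$.

We restrict $L(z)$ to the neutral subspace of $\mathcal F$, which is invariant. Let $d$ be the rank of $\Pi_0$ there. The neutral polynomials are dense in this subspace, so (18) gives $d\le\dim\mathcal D$.

For small $z$, choose a holomorphic basis $X_1(z),\dots,X_d(z)$ of the Riesz subspace near $0$. Let $M(z)$ be the transposed matrix of $L(z)$ in this basis, so that $M(0)=0$. Define $b(z):\mathcal D\to\mathbb C^d$ by $b(z)\sigma=(\nu_\sigma(z)X_a(z))_a$. By (16) and (19),

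$$\hat P=p_1\,(s-M(z))^{-1}b(z)+p_2,\qquad\hat Q=q_1\,(s-M(z))^{-1}b(z)+q_2,$$

where $p_1,p_2,q_1,q_2$ are holomorphic near $(s,z)=(0,0)$.

Setting $z=0$ gives $p_1(0,0)\,b(0)=1$. Since $d\le\dim\mathcal D$, both factors are invertible. Put $K=b(z)^{-1}(s-M(z))$. Then $\hat PK=p_1+p_2K$ and $\hat QK=q_1+q_2K$ are holomorphic. Also $\hat PK$ is invertible near the origin, because $K(0,0)=0$. Hence

$$W=s-K(\hat PK)^{-1},\qquad j=(\hat QK)(\hat PK)^{-1}$$

are holomorphic near the origin. They vanish at $z=0$ and satisfy $(s-W)\hat P=1$ and $j\hat P=\hat Q$. Comparing powers of $z$ gives exactly (7).

For small $z>0$, $s\hat P\sigma$ is an average of density matrices. By (14) it converges as $s\downarrow0$ to a density matrix $\sigma_*(z)$. The relation $(s-W)s\hat P\sigma=s\sigma$ gives $W(0,z)\sigma_*=0$.

By (19), $Q_T\sigma-\int_0^T\langle\Phi\rangle_t\,dt$ is bounded in $T$. Therefore $J(z)=\lim_{s\downarrow0}s\hat Q\sigma=j(0,z)\sigma_*(z)$. This proves (i).

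*Step 6: Summation.* For small $z>0$, $\Pi_z$ is given by the residue of $(s-M(z))^{-1}$ at $s=0$. By Cramer's rule this residue is meromorphic in $z$ near $0$. So is $J$, by (16). Eq. (8) gives $J(z)=O(z)$ as $z\downarrow0$, so there is no pole and $J_0=0$.

With Step 4, this makes $J$ holomorphic near $[0,1]$. Eq. (9) is then Mittag-Leffler's summation theorem [19]. This proves (ii).

Since $P_T$ preserves the trace, the range of $W$ consists of traceless operators. Any limit point of $\sigma_*(z)$ as $z\downarrow0$ has trace one and lies in $\ker W_1(0)$. If this kernel is one-dimensional, $W_1(0)$ is therefore invertible on the traceless operators. The equations $z^{-1}W(0,z)\sigma_*=0$ and ${\rm tr}\,\sigma_*=1$ then have a unique solution, which is holomorphic at $0$. Expanding (8) gives (10), and (9) shows that $J$ is independent of $\sigma$. This proves (iii). ∎

**⟨ 5. Derivation of Landauer-Type Formulas ⟩** We first treat a scatterer with a single bound state. In this case the pulses can be eliminated.

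**Theorem 2.** *Let $\dim\mathcal B=1$. Then $\Delta_n=(S^*GS-G)^{[n]}$ decomposes into operators $\Delta_n(E)$ on the shells of total energy $E$. They are of trace class for almost all $E$, their trace norm is integrable, and*

$$J_n=\int\frac{dE}{2\pi}\,{\rm tr}_E\{f^{\otimes n}\Delta_n(E)\}.\tag{20}$$

*In particular, Eq. (1) holds.*

*Proof.* Let $\alpha$ be the normalized bound state. By (3), $\tau^t(A)\to\langle\alpha,A\alpha\rangle$ weakly for every polynomial $A$. So (14) becomes

$$U_0(t)=\mathbf 1\,\nu_\alpha+O(e^{-ct}).\tag{21}$$

We first show that $\Phi_n=(\Omega_-^*\Phi\,\Omega_-)^{[n]}$ is of trace class. Up to a constant, its matrix elements are vacuum expectations of $2n$-fold graded commutators of $\Omega_-^*\Phi\,\Omega_-$ with fields. For compactly supported $\xi$ and large $t$, we have $\Omega_-a_0(\xi)\Omega_-^*=\tau^{-t}(a(\xi_t))$. So these matrix elements equal $\nu_\alpha\,\partial\cdots\partial\,U_0(t)X_\Phi(0)$, with all test functions translated by $t$.

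We move every $\partial$ to the right by (13), and use $\nu_\alpha U_0=\nu_\alpha$. The result is a finite sum of integrals over $0<r_1<\dots<r_p$ with $0\le p\le2n$. Each integrand is

$$\nu_\alpha\,B^{(p)}U_0(r_p-r_{p-1})\cdots B^{(1)}U_0(r_1)X$$

times the scalar products of the $2n$ test functions with translates of the $\varphi_i$ or $g\varphi_i$. Here $X$ is a fixed vector. Each $B^{(k)}$ represents the graded commutator with a fixed polynomial, so $B^{(k)}\mathbf 1=0$.

By (21) the displayed factor is $O(e^{-cr_p})$. The integrands do not depend on $t$, and they vanish for $r_p>t$ when $t$ is large. Thus $\Phi_n$ is a finite sum of absolutely convergent integrals of rank-one operators, and it is of trace class.

By (5) and the limit $\Lambda\to\infty$, the coefficient of $z^n$ in $\langle\Phi\rangle_t$ is ${\rm tr}\{(\chi f\chi)^{\otimes n}\Phi_n\}$ with $\chi=1_{x<t-\ell}$. By (21) and $L(z)\mathbf 1=0$, the operator $U_z(1)$ has the simple eigenvalue $1$ and a uniform spectral gap for small complex $z$. So $\langle\Phi\rangle_t\to J(z)$ uniformly near $z=0$. It follows that $J_n={\rm tr}\{f^{\otimes n}\Phi_n\}$.

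Let $h_n$ be the free $n$-particle energy. From $\int_{-t}^t\tau^u(\Phi)\,du=\tau^t(G)-\tau^{-t}(G)$ and (3), we obtain the weak integral

$$\Delta_n=\int_{-\infty}^\infty e^{ith_n}\Phi_ne^{-ith_n}\,dt .$$

Write $\Phi_n=\sum_k|y_k\rangle\langle y'_k|$ with $\sum_k\|y_k\|\|y'_k\|<\infty$. Plancherel's theorem, applied between vectors with bounded shell norms, gives $\Delta_n(E)=2\pi\sum_k|y_k(E)\rangle\langle y'_k(E)|$. The trace norm is integrable by Schwarz's inequality, and (20) follows. ∎

Theorem 2 applies, for example, to the Anderson model at any interaction strength. Let

$$V=H_S+\sum_j\big(d_j^*a(\varphi_j)+a^*(\varphi_j)d_j\big),$$

where $H_S$ is any number-conserving Hamiltonian of the orbitals $d_j$. Take $\varphi_j=\varphi\otimes e_j$ with orthonormal $e_j\in\mathbb C^N$, and suppose that the Fourier transform $\hat\varphi$ has no real zero.

Apply (2) with large $t$ to a bound state $\alpha$ of energy $E$, taking for $\xi$ a translate of $\varphi_j$ to the right of $I_0$. This gives $|\hat\varphi|^2(E-H)\,d_j\alpha=0$, so $d_j\alpha=0$. Then (2) gives $a(\xi)\alpha=0$ for all $\xi$. Hence the vacuum is the only bound state.

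Without interaction, $S$ is the second quantization of a one-particle matrix. Then $\Delta_n=0$ for $n\ge2$, and (1) is the Landauer–Büttiker formula.

We next evaluate the first term when there are internal states. Suppose that the bound states have the same particle number and distinct energies $E_\alpha$. Let $S_{k\beta,j\alpha}(\varepsilon)$ be the one-particle amplitude from channel $j$ and state $\alpha$ to channel $k$ and state $\beta$.

For $n=1$ and $\sigma=|\alpha\rangle\langle\alpha|$, each trace in (6) contains a multiplication operator $q(\varepsilon)$. Its limit is

$$\frac T{2\pi}\sum_j\int(f_j*K_T)(\varepsilon)\,q_{jj}(\varepsilon)\,d\varepsilon ,$$

where $K_T$ is the normalized Fejér kernel.

To justify this, and the limit $T\to\infty$, we check that $q_{jj}$ is integrable. By unitarity, $|q_{jj}|\le C\sum_{k\beta}|S_{k\beta,j\alpha}-\delta_{kj}\delta_{\beta\alpha}|^2$. By (2),

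$$\|(S-1)\,\xi\otimes\alpha\|\le C\sum_i\int|\langle\varphi_i,\xi_u\rangle|\,du .$$

So $S-1$ is Hilbert–Schmidt on $L^2([0,1])\otimes\alpha$, which is the required integrability.

Hence $W_1(0)=\lim P_{T,1}/T$ and $j_1(0)=\lim Q_{T,1}/T$. In particular, $W_1(0)$ generates the Markov chain with rates

$$w_{\alpha\to\beta}=\sum_{jk}\int\frac{d\varepsilon}{2\pi}\,f_j(\varepsilon)\,|S_{k\beta,j\alpha}(\varepsilon)|^2 .$$

If this chain has a unique stationary distribution $p_\alpha$, Eq. (10) gives

$$J_1=\sum_{\alpha\beta jk}p_\alpha\int\frac{d\varepsilon}{2\pi}\,f_j(\varepsilon)\,|S_{k\beta,j\alpha}(\varepsilon)|^2\,\big[g_k(\varepsilon+E_\alpha-E_\beta)-g_j(\varepsilon)\big].\tag{22}$$

For the charge of one lead, this is Eq. (15) of Ref. [3], written with flux-normalized amplitudes and the opposite orientation of the current. The distribution assumed there is here found to be $f_jp_\alpha$.

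**⟨ 6. Conclusion and Remarks ⟩** We have shown that vacuum scattering amplitudes determine the steady current of infinitely many interacting fermions, at any coupling and bias. The inelastic Landauer formula is the first term of a convergent density expansion. Eq. (9) sums this expansion at the physical density.

In case (iii) of Theorem 1, amplitudes with at most $n$ incident particles determine $J(1)$ with an error $O(\theta^n)$, for some $\theta<1$. To see this, map the unit disc conformally onto a simply connected neighbourhood of $[0,1]$ where $J$ is holomorphic, fixing $0$. The $n$-th Taylor coefficient of the composed function is a combination of $J_1,\dots,J_n$. Its series converges geometrically at the preimage of $1$. Conformal maps were used for series in the interaction strength in Ref. [20].

If the $\varphi_i$ have square-integrable derivatives, energy and heat currents are also covered. We replace $\varepsilon$ in $g_j$ by $\sin(\eta\varepsilon)/\eta$, which satisfies (C) for small $\eta$, and let $\eta\to0$. The vector $X_\Phi(z)$ is continuous in the functions $g\varphi_i$. So $J$ converges on $(0,1]$ and uniformly on a small circle around $0$. Hence each $J_n$ converges, and (9) holds in the limit.

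Our leads have linear dispersion, whereas those of Ref. [3] have band thresholds. Thresholds, zero temperature, point couplings and scatterers with infinitely many states lie outside our assumptions. We also have no explicit estimate of the radius of convergence or of $\theta$.

---

[1] R. Landauer, Philos. Mag. 21 (1970) 863; M. Büttiker, Phys. Rev. Lett. 57 (1986) 1761

[2] W. Aschbacher, V. Jakšić, Y. Pautrat and C.-A. Pillet, J. Math. Phys. 48 (2007) 032101; G. Nenciu, J. Math. Phys. 48 (2007) 033302

[3] T. Taniguchi, *Quantum Scattering Theoretical Description of Thermodynamical Transport Phenomena*, arXiv preprint (May 1997)

[4] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. 68 (1992) 2512

[5] P. Mehta and N. Andrei, Phys. Rev. Lett. 96 (2006) 216802

[6] A. Nishino, T. Imamura and N. Hatano, arXiv:0905.3443; A. Nishino, N. Hatano and G. Ordonez, arXiv:1501.07755

[7] A. B. Culver and N. Andrei, arXiv:1912.02956; Phys. Rev. B103 (2021) 195106

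[8] A. Dhar, D. Sen and D. Roy, arXiv:0802.2380

[9] J. Fröhlich, M. Merkli and D. Ueltschi, Ann. Henri Poincaré 4 (2003) 897; H. D. Cornean, V. Moldoveanu and C.-A. Pillet, Commun. Math. Phys. 331 (2014) 261

[10] V. Jakšić and C.-A. Pillet, Commun. Math. Phys. 226 (2002) 131

[11] R. Dümcke, Commun. Math. Phys. 97 (1985) 331

[12] R. Dashen, S. Ma and H. J. Bernstein, Phys. Rev. 187 (1969) 345

[13] *Proof of Lemma 1.* We use a semigroup of the Lax–Phillips type. For completeness in related massive models, see Z. Ammari, J. Funct. Anal. 208 (2004) 302.

Let $\mathcal H_0$ consist of the vectors with no lead particle outside $I_0$. Let $\mathcal H_+$ consist of those with none to the left of $I_0$. By (2), a vector with no particle in $x<-\ell/2-t$ enters $\mathcal H_+$ by the time $t\ge0$. Also $e^{-itH}a^*(\xi)=a^*(\xi_{-t})e^{-itH}$ when $\xi$ is supported to the right of $I_0$. So $\mathcal H_+$ and $\mathcal H_+\ominus\mathcal H_0$ are forward invariant. The compression $Z(t)$ of $e^{-itH}$ to $\mathcal H_0$ is therefore a contraction semigroup.

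Let $(e_k)$ be an orthonormal basis of $L^2(I_0)$. For a unit vector $\Psi\in\mathcal H_0$, Eq. (2) gives

$$\Big(\sum_{k>m}\|a(e_k)Z(\ell)\Psi\|^2\Big)^{1/2}\le C\sum_i\int_0^\ell\Big(\sum_{k>m}|\langle e_k,\varphi_{i,-u}\rangle|^2\Big)^{1/2}du .$$

The right side tends to zero as $m\to\infty$, so $Z(\ell)$ is compact. By [17], $\mathcal H_0$ splits into a finite-dimensional space $\mathcal B$, on which $Z$ is unitary, and a complement on which $Z(t)\to0$. On $\mathcal B$ no norm is lost, so $Z(t)=e^{-itH}$ there.

For compactly supported $\xi_k$, the expression defining $\Omega_+$ is eventually constant and isometric. Its closed range $\mathcal R$ is invariant under $e^{-itH}$ for all real $t$.

We show by induction on $n$ that $\mathcal R$ contains every vector $\Psi=a^*(\xi_1)\cdots a^*(\xi_k)\Psi_0$, where the $\xi$'s lie to the right of $I_0$ and $\Psi_0\in\mathcal H_0$ has $\mathcal N\le n$. Split $e^{-itH}\Psi_0$ into $Z(t)\Psi_0$ and the rest. The first part approaches $\mathcal B$. The rest has emitted a particle, so it vanishes if $n=0$ and is otherwise covered by the induction hypothesis. Thus ${\rm dist}(\Psi,\mathcal R)={\rm dist}(e^{-itH}\Psi,\mathcal R)\to0$.

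Hence $\mathcal H_+\subset\mathcal R$. A dense set of vectors enters $\mathcal H_+$, so $\mathcal R=\mathcal H$. Then $H$ is unitarily equivalent to $d\Gamma(h)+H|_{\mathcal B}$, and $\mathcal B$ contains all its eigenvectors. The proof for $\Omega_-$ is the same with time and space reversed.

[14] R. Zwanzig, Phys. Rev. 129 (1963) 486

[15] For their spectral theory, see V. Vadimov, arXiv:2604.22568.

[16] H. Hennion, Proc. Amer. Math. Soc. 118 (1993) 627

[17] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer (2000), Corollary IV.2.11 and Theorem V.3.7. The growth bound of a strongly continuous semigroup is the larger of its essential growth bound and the spectral bound of its generator. For $w>\kappa_{\rm ess}$, the spectrum in ${\rm Re}\,s\ge w$ consists of finitely many poles of finite multiplicity. If $\kappa_{\rm ess}<0$, the semigroup equals the contribution of the poles in ${\rm Re}\,s\ge0$ plus an exponentially decaying remainder.

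[18] Gauge-invariant quasi-free states whose covariances differ by a trace-class operator are quasi-equivalent: R. T. Powers and E. Størmer, Commun. Math. Phys. 16 (1970) 1. This gives normality.

The convergence is the return to equilibrium of the free gas. Since $0<zf<1$, the cyclic vector $\Omega$ of the Araki–Wyss representation is separating (Helv. Phys. Acta 37 (1964) 136). The unitary group implementing the free dynamics $\tau_0^t$ tends weakly to $|\Omega\rangle\langle\Omega|$ as $|t|\to\infty$. For $b$ in the commutant and $Y$ in the von Neumann algebra,

$$\langle b\Omega,\tau_0^t(Y)b\Omega\rangle=\langle b^*b\Omega,\tau_0^t(Y)\Omega\rangle\to\|b\Omega\|^2\,\omega_{zf}(Y).$$

Such states are norm dense in the normal states.

[19] If $J(z)=\sum J_nz^n$ near $0$, and $J$ continues holomorphically along the segment from $0$ to $z$, then (9) holds at $z$. See G. H. Hardy, *Divergent Series*, Oxford (1949), Chap. VIII.

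[20] C. Bertrand, S. Florens, O. Parcollet and X. Waintal, Phys. Rev. X9 (2019) 041008
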